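\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\HH{\mathcal H^{d-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Fractional and anisotropic perturbations\\ of the Perona--Malik functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The critically scaled Perona--Malik functional is perturbed by a Sobolev seminorm of arbitrary real order $s>1$, with derivatives measured by an arbitrary elliptic seminorm on tensors. In every dimension, compactness is proved and the $\Gamma$-limit is shown to be the Dirichlet integral plus a surface energy with density $\gamma(\nu)|u^+-u^-|^{1/s}$. The norm $\gamma$ is given by a periodic optimal-profile problem. It is computed in closed form for all quadratic perturbations, the squared Laplacian included, and for the operator norm, by means of a sharp Saint-Venant inequality of arbitrary order on the line. An example shows that the closed formula fails for general norms. The results also cover the surface scaling of the energy and a wide class of other potentials.
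\end{abstract}

\section{Introduction}
The diffusion model of Perona and Malik \cite{PM} is formally the gradient flow of $\int_\Omega\log(1+|\nabla u|^2)\,dx$. Since the integrand is sublinear at infinity, the relaxed functional vanishes, and a meaningful variational theory requires an additional length scale. This can come from a discretization, as in the work of Morini and Negri \cite{MN}, or from a singular perturbation. In the second direction, Braides and Fonseca \cite{BF} have proved that, for an integer $k\ge2$ and the operator norm $\|\cdot\|$, the functionals
\begin{equation}\label{BFe}
\int_\Omega\frac{\log(1+\e|\log\e||\nabla u|^2)}{\e|\log\e|}\,dx+\e^{2k-1}\int_\Omega\|\nabla^ku\|^2dx
\end{equation}
$\Gamma$-converge to $\int_\Omega|\nabla u|^2dx+m_k\int_{S(u)}|u^+-u^-|^{1/k}d\HH$. Their proof builds on the local interpolation techniques developed by Solci \cite{S} for the truncated quadratic potential. Second-order perturbations had been treated in \cite{ABG,AG,BDS,Mo} and, at the scaling relevant to staircasing, in \cite{BeF,BCG,GP}.

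The proofs in \cite{BF,S} are one-dimensional and analyze separately the intervals where $u'$ is above or below a threshold. They therefore need a local perturbation, and a norm compatible with slicing. In the survey \cite{B}, fractional perturbations and norms other than the operator norm are described as almost completely open for potentials of this type. For double-well potentials these two questions are addressed in \cite{BP} and \cite{BDT}, respectively.

In this paper we answer both questions. We replace the last term of \eqref{BFe} by $\e^{2s-1}P(u;\Omega)$, where $P$ is a squared Sobolev seminorm of any real order $s=k+\sigma>1$, built on a seminorm $N$ on $k$-tensors. We only require that $N(\xi^{\otimes k})>0$ for $\xi\ne0$, so that $P$ need not control all derivatives of order $s$. We prove that the $\Gamma$-limit is
$$
\int_\Omega|\nabla u|^2dx+\int_{S(u)}\gamma(\nu_u)|u^+-u^-|^{1/s}d\HH ,
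$$
with $\gamma$ given by a cell formula. If $N^2$ is a quadratic form, or $N$ is the operator norm, then $\gamma$ is $m_s$ times the convex envelope of $\xi\mapsto (N(\xi^{\otimes k})|\xi|^\sigma)^{1/s}$, where
\begin{equation}\label{ms}
m_s:=\frac{2s}{2s-1}\Big(\frac{\Gamma(2s)}{\Gamma(s)}\Big)^{1/s}.
\end{equation}
For instance, the perturbation $\e^3\int_\Omega|\Delta u|^2dx$ gives the constant surface tension $m_2=4\sqrt6/3$. Here the logarithmic growth matters: with the truncated quadratic potential and $d\ge 2$, the same perturbation gives the $\Gamma$-limit $0$ in measure.

The proof has three main ingredients. The first is a sharp inequality which shows that, in dimension one, the best set on which to concentrate $u'$ is an interval. Rearrangements are not available for $s>2$, and we use instead a measure-preserving map going back to Boole \cite{Bo}. The second is an interior estimate for elliptic equations in terms of $\int\log^+|\nabla u|$, in the spirit of the theorems of Levinson and Domar (see \cite{D,LP}). The third is a procedure that turns a blow-up sequence into a periodic profile which is exactly flat outside the transition set. It works at scales selected by a pigeonhole argument, and replaces the analysis of intervals in \cite{BF,S}.

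The paper is organized as follows. The results are stated in Section \ref{s2}, and Section \ref{s3} contains the preliminary inequalities. In Section \ref{s4} we prove compactness, the lower bound and the upper bound. Section \ref{s5} is devoted to the value of $\gamma$. In Section \ref{s6} we discuss the surface scaling and the role of the hypotheses.

\section{Statement of the results}\label{s2}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected open set with Lipschitz boundary. Connectedness is needed for compactness up to a single constant. The regularity of the boundary enters only in the density argument based on \cite{CFI}, on which \cite{BF} also relies. We refer to \cite{AFP} for the spaces $SBV$ and $GSBV$, and write $S(u)$, $\nu_u$ and $u^\pm$ for the jump set, its normal and the traces.

Let $s>1$, $k:=\lfloor s\rfloor$, $\sigma:=s-k$ and $\alpha:=s-1$. Let $N$ be a seminorm on symmetric $k$-tensors which is \emph{elliptic}; that is, $N(\xi^{\otimes k})>0$ for all $\xi\in\R^d\setminus\{0\}$. For $U$ open we set $P(u;U):=\int_Up(u;U)\,dx$, where
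$$
p(u;U)(x):=\begin{cases}N(\nabla^ku(x))^2&\text{if }\sigma=0,\\[1mm]
\displaystyle c_{d,\sigma}\int_U\frac{N(\nabla^ku(x)-\nabla^ku(y))^2}{|x-y|^{d+2\sigma}}\,dy&\text{if }\sigma>0,\end{cases}
$$
and $c_{d,\sigma}^{-1}:=\int_{\R^d}|e^{ih_1}-1|^2|h|^{-d-2\sigma}dh$.

We consider nondecreasing potentials $f_\e:[0,\infty)\to[0,\infty)$ with $f_\e(0)=0$, such that
\begin{itemize}
\item[(H1)] there is $\beta\in(0,+\infty]$ with $f_\e(t)\to\beta t^2$ as $\e\to0$ for all $t>0$;
\item[(H2)] $\e f_\e(t/\e)\to1$ as $\e\to0$ for all $t>0$;
\item[(H3)] $f_{\e_j}(t_j)/t_j\to+\infty$ whenever $t_j\to+\infty$ and $\e_jt_j\to0$;
\item[(H4)] either $N$ is a norm, or $\log^+t\le C(1+f_\e(t))$ for all $t$ and all small $\e$.
\end{itemize}
The potential in \eqref{BFe} satisfies them with $\beta=1$, for every $N$. Indeed, (H1) and (H2) are immediate, and $f_\e(t)\ge\log(1+t^2)$ for small $\e$ by concavity. Moreover, $f_\e(t)/t$ first increases and then decreases, so its minimum on $[M,\delta/\e]$ tends to $\min\{M,1/\delta\}$. This gives (H3).

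A \emph{profile} with normal $\nu\in S^{d-1}$ is a function $v\in C^\infty(\R^d)$ such that, for some $L,T>0$, $v$ is $L$-periodic along the vectors of an orthonormal basis of $\nu^\perp$, $v=0$ for $x\cdot\nu\le-T$, and $v=1$ for $x\cdot\nu\ge T$. If $X$ is the corresponding periodicity strip ($X=\R$ if $d=1$), we set $P_\#(v):=\int_Xp(v;\R^d)\,dx$ and
\begin{equation}\label{cell}
\mathcal E(v):=\frac{|X\cap\{\nabla v\ne0\}|+P_\#(v)}{L^{d-1}},\qquad
\gamma(\nu):=\inf\{\mathcal E(v):v\text{ profile with normal }\nu\}.
\end{equation}
The function $\gamma$ is even and bounded. It is upper semicontinuous, since $\mathcal E(v)$ varies continuously when $v$ is rotated. We extend it to $\R^d$ by $1$-homogeneity.

\begin{theorem}\label{main}
Let $s>1$, let $N$ be elliptic, assume {\rm(H1)--(H4)}, and let
$$
F_\e(u):=\int_\Omega f_\e(|\nabla u|)\,dx+\e^{2s-1}P(u;\Omega)\quad\text{if }u\in H^s(\Omega),
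$$
and $F_\e(u):=+\infty$ otherwise. If $\e\to0$ and $\sup F_\e(u_\e)<+\infty$, then, up to subsequences and addition of constants, $u_\e$ converges in measure to a function in $GSBV(\Omega)$. The functionals $F_\e$ $\Gamma$-converge, both in measure and in $L^1(\Omega)$, to
$$
F(u):=\beta\int_\Omega|\nabla u|^2dx+\int_{S(u)}\gamma(\nu_u)|u^+-u^-|^{1/s}d\HH\quad\text{if }u\in GSBV(\Omega),
$$
and $F(u):=+\infty$ otherwise, with the convention $\infty\cdot0=0$. Moreover, $\gamma$ is a norm.
\end{theorem}

\begin{theorem}\label{value}
Let $a(\xi):=(N(\xi^{\otimes k})|\xi|^\sigma)^{1/s}$, let $a^{**}$ be its convex envelope, and let $m_s$ be as in \eqref{ms}. Then $\gamma\le m_sa^{**}$. Equality holds if $N^2$ is a quadratic form, and also if $N$ is the operator norm, in which case $\gamma(\xi)=m_s|\xi|$. For $d=2$ and $s=3$ there is a norm $N$ for which equality fails.
\end{theorem}

The limit of \eqref{BFe} found in \cite{BF} is the case of integer $s$ and of the operator norm.

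\section{Preliminaries}\label{s3}
We write $[w]_r^2:=(2\pi)^{-d}\int|\xi|^{2r}|\widehat w|^2d\xi$ for $w\in L^2(\R^d)$ and $r\in\R$. For $M>0$ let $h_M$ be the convex function equal to $t^2$ on $[0,M]$ and to $2Mt-M^2$ on $[M,\infty)$. As in \cite{MN,BF}, we separate bulk and surface effects by a threshold slightly below $1/\e$.

\begin{lemma}\label{thr}
There are $\delta_\e\to0$ such that $\e f_\e(\delta_\e/\e)\to1$. Given $\beta'\in(0,\beta)$ and $M,\eta>0$, for small $\e$ we have $f_\e\ge\beta'h_M-\eta$ on $[0,\delta_\e/\e]$.
\end{lemma}
\begin{proof}
The first claim follows from (H2) by a diagonal argument. Suppose that the second fails at points $t_\e$, along a sequence $\e\to0$. A bounded subsequence of $t_\e$ contradicts (H1) and monotonicity, while a diverging one contradicts (H3).
\end{proof}

\subsection{A sharp inequality in dimension one}
That maps such as $\varphi$ below preserve measure is Boole's theorem \cite{Bo}. The product $q$ is familiar from the study of the Hilbert transform of a characteristic function \cite{SW}.

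\begin{lemma}\label{boole}
Let $E\subset\R$ be the union of finitely many bounded intervals $(a_j,b_j)$ with disjoint closures, and let $T=|E|$. There is a measure-preserving map $\varphi$ of $\R$ such that $\varphi^{-1}((0,T))=E$ up to a finite set, and $[g\circ\varphi]_{-\alpha}\le[g]_{-\alpha}$ for all $g\in L^2(\R)$.
\end{lemma}
\begin{proof}
For $\operatorname{Im}z>0$ set
$$
q(z):=\prod_j\frac{z-b_j}{z-a_j}=\exp\int_E\frac{dt}{t-z},\qquad\varphi(z):=\frac T{1-q(z)}.
$$
The integral has imaginary part in $(0,\pi)$, so $q$ and $\varphi$ map the upper half-plane into itself. Since $\varphi$ is a real rational function and $\varphi(z)=z+O(1)$ at infinity, we have $\varphi(z)=z+c-\sum_jc_j/(z-p_j)$ with $c,p_j\in\R$ and $c_j>0$. In particular, $\operatorname{Im}\varphi(z)\ge\operatorname{Im}z$.

On each component of $\R\setminus\{p_j\}_j$ the function $\varphi$ increases from $-\infty$ to $+\infty$. By Vieta's formula, the sum of the solutions of $\varphi(x)=y$ is $y$ plus a constant. Hence $\varphi$ preserves measure. Also, $0<\varphi(x)<T$ is equivalent to $q(x)<0$, that is, to $x\in E$.

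Let $\lambda>0$ and $\widehat g\in C_c^\infty(\lambda,\infty)$. Then $g(z)=e^{i\lambda z}h(z)$, where $h$ is entire and $|h(z)|\le C(1+|z|)^{-2}$ for $\operatorname{Im}z\ge0$. The function
$$
e^{-i\lambda z}g(\varphi(z))=e^{i\lambda(\varphi(z)-z)}h(\varphi(z))
$$
is holomorphic in the upper half-plane and satisfies a bound of the same type. By the Paley--Wiener theorem, $g\circ\varphi$ has spectrum in $[\lambda,\infty)$. By conjugation and density, the $L^2$-isometry $Ug:=g\circ\varphi$ maps the kernel of $\Pi_\lambda$ into itself, where $\Pi_\lambda$ is the projection on the frequencies $|\xi|<\lambda$. Therefore
$$
\|\Pi_\lambda Ug\|_{L^2}=\|\Pi_\lambda U\Pi_\lambda g\|_{L^2}\le\|\Pi_\lambda g\|_{L^2}.
$$
We conclude by squaring and integrating against $2\alpha\lambda^{-2\alpha-1}d\lambda$.
\end{proof}

Let $b_s:=\Gamma(2s-1)\Gamma(2s)/\Gamma(s)^2$. A direct computation gives, for $\lambda>0$,
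\begin{equation}\label{opt}
\inf_{T>0}\big(T+\lambda^{2s}b_sz^2T^{1-2s}\big)=\lambda m_s|z|^{1/s}.
\end{equation}

\begin{proposition}[Saint-Venant inequality]\label{SV}
For every $\eta>0$ there is $C_\eta$ such that, for all $w\in H^\alpha(\R)$ and all $E\subset\R$ of finite measure,
\begin{align}
\Big|\int_Ew\Big|&\le(1+\eta)\,b_s^{-1/2}|E|^{s-\frac12}[w]_\alpha+C_\eta|E|\,\|w\|_{L^\infty(\R\setminus E)},\label{sharp}\\
\int_E|w|&\le C|E|^{s-\frac12}[w]_\alpha+C|E|\,\|w\|_{L^\infty(\R\setminus E)}.\label{rough}
\end{align}
Moreover, $\inf\{[w]^2_\alpha:w\in C_c^\infty(0,T),\ \int w=1\}=b_sT^{1-2s}$.
\end{proposition}
\begin{proof}
Let $w_0(t):=(1-t^2)_+^\alpha$. Then $\int w_0=2^{2s-1}\Gamma(s)^2/\Gamma(2s)$, and $w_0\in H^\alpha(\R)$ because $\widehat w_0=O(|\xi|^{-s})$. We use the identity
$$
\int w_0\,(-\Delta)^\alpha\psi=\Gamma(2\alpha+1)\int\psi\qquad\text{for }\psi\in C_c^\infty(-1,1).
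$$
It is Getoor's formula \cite{G} for $\alpha\in(0,1)$, and extends to all $\alpha>0$ since both sides are analytic in $\alpha$. By dilation and mollification, $w_0$ is a limit in $H^\alpha(\R)$ of such functions $\psi$. Hence $[w_0]_\alpha^2=\Gamma(2s-1)\int w_0$, and by scaling the infimum in the statement is at most $b_sT^{1-2s}$. The opposite inequality follows from \eqref{sharp}.

Let $\rho_\delta\ge0$ be a mollifier supported in $(-\delta,\delta)$. The function $g_0:=(-\Delta)^\alpha(\rho_\delta*w_0)/\Gamma(2s-1)$ belongs to $L^1\cap L^\infty$, equals $1$ on $(\delta-1,1-\delta)$, and satisfies $[g_0]^2_{-\alpha}\le2^{2s-1}/b_s$. Taking $\delta$ small and rescaling, for every $T>0$ we find $g$ with
$$
g=1\text{ on }(0,T),\quad[g]_{-\alpha}\le(1+\eta)b_s^{-1/2}T^{s-\frac12},\quad\|g\|_{L^1}\le C_\eta T,\quad\|g\|_{L^\infty}\le C_\eta.
$$
Let $E'$ be a finite union of intervals, $T=|E'|$, and let $\varphi$ be given by Lemma \ref{boole} for $E'$. Then $\int_{E'}w=\int_\R w\,(g\circ\varphi)-\int_{\R\setminus E'}w\,(g\circ\varphi)$, so that
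$$
\Big|\int_{E'}w\Big|\le[w]_\alpha[g]_{-\alpha}+\|g\|_{L^1}\|w\|_{L^\infty(\R\setminus E)}+C_\eta\int_{E\setminus E'}|w|.
$$
Letting $|E\triangle E'|\to0$ gives \eqref{sharp}.

Finally, take a Schwartz function $\rho$ with $\widehat\rho=1$ near $0$, and set $\ell:=2\|\rho\|_{L^\infty}|E|$ and $\rho_\ell:=\ell^{-1}\rho(\cdot/\ell)$. Then $\|w-\rho_\ell*w\|_{L^2}\le C\ell^\alpha[w]_\alpha$ and $|\rho_\ell*w|\le\frac1{2|E|}\int_E|w|+C\|w\|_{L^\infty(\R\setminus E)}$. Integrating over $E$ we obtain \eqref{rough}.
\end{proof}

\subsection{Interior estimates}
If $A$ is a linear map with values in a Euclidean space and $|A\Xi|\le N(\Xi)$ for all tensors $\Xi$, then Plancherel's theorem gives
\begin{equation}\label{pl}
P(v;\R^d)\ge(2\pi)^{-d}\int|A\xi^{\otimes k}|^2|\xi|^{2\sigma}|\widehat v|^2d\xi\qquad\text{for }v\in H^s(\R^d).
\end{equation}
One such map is a small multiple $A_0$ of the orthogonal projection with kernel $\{N=0\}$, and $|A_0\xi^{\otimes k}|\ge c|\xi|^k$ by ellipticity. Hence $P(v;\R^d)$ is comparable to $[\nabla v]_\alpha^2$. In the same way $P_\#(v)$ is comparable to $[\nabla v]^2_\alpha$, computed with the Fourier transform on the strip $X$ regarded as a cylinder.

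Let $K$ be the set of $e\in\R^d$ for which some $A$ as above satisfies $|e\cdot\xi|^s\le|A\xi^{\otimes k}||\xi|^\sigma$ for all $\xi$. It is symmetric and contains a neighbourhood of $0$. We set $a_*(\nu):=\sup_{e\in K}e\cdot\nu$.

The next lemma is of Levinson type. Deriving such bounds from propagation of smallness is the approach of \cite{LP}; we give a direct proof of the version we need.

\begin{lemma}\label{lev}
Let $\mathcal L$ be a homogeneous elliptic operator with real constant coefficients. If $\mathcal Lh=0$ in a ball $B$ and $I:=\int_B\log^+|h|$, then $\dist(x,\partial B)^d\log^+|h(x)|\le C(|B|+I)$ in $B$.
\end{lemma}
\begin{proof}
Shrinking $B$, we may assume that $h$ is bounded. Let $B_r(x)\subset B$ and $M:=\max\{1,\sup_{B_r(x)}|h|\}$. Iterating the interior gradient estimate on $j$ nested balls, we find $C_1\ge1$ such that $|\partial_\omega^jh|\le j!\,(C_1/r)^jM$ in $B_{r/2}(x)$ for all $j$ and all unit vectors $\omega$.

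Set $b:=8d$, $\varrho:=r/(2bC_1)$ and $m:=\exp(2I/|B_\varrho|)$. Then $|h|\le m$ on at least half of $B_\varrho(x)$. In polar coordinates, we find $\omega$ such that $J:=\{t\in[0,\varrho]:|h(x+t\omega)|\le m\}$ has measure at least $\varrho/(2d)$. The Taylor polynomial $q$ of degree $n$ of $t\mapsto h(x+t\omega)$ has error at most $(2b)^{-n}M$ on $[0,\varrho]$. The Remez inequality $\sup_{[0,\varrho]}|q|\le(4\varrho/|J|)^n\sup_J|q|$ (see \cite[Section 5.1]{BE}) gives $|h(x)|\le b^nm+2^{-n}M$. With $n=\lfloor\log M/\log(2b)\rfloor$ we get $|h(x)|\le3mM^\kappa$, where $\kappa:=\log b/\log(2b)<1$. Thus
$$
\log^+|h(x)|\le\log3+CIr^{-d}+\kappa\sup_{B_r(x)}\log^+|h|.
$$
Take $r=\tau\dist(x,\partial B)$, with $\tau>0$ so small that $\kappa(1-\tau)^{-d}<1$. Multiplying by $\dist(x,\partial B)^d$ and taking the supremum in $x$, we can absorb the last term.
\end{proof}

\begin{proposition}\label{apriori}
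If $\sup F_\e(u_\e)<+\infty$, then $\e^{s-1/2}(u_\e-c_\e)\rightharpoonup0$ in $H^s_{\rm loc}(\Omega)$ for suitable constants $c_\e$. If $u_\e$ converges in measure, any fixed constant can be used.
\end{proposition}
\begin{proof}
Let $v_\e:=\e^{s-1/2}u_\e$. Then $P(v_\e;\Omega)\le C$, and $\nabla v_\e\to0$ in measure by (H1). By Poincar\'e's inequality it suffices to bound $\nabla v_\e$ in $H^\alpha_{\rm loc}(B)$ for every ball $B\Subset\Omega$.

If $N$ is a norm, there are polynomials $q_\e$ of degree at most $k$ such that $v_\e-q_\e$ is bounded in $H^s(B)$. Then $|\nabla q_\e|\le C$ on half of $B$, so that the coefficients of $\nabla q_\e$ are bounded.

Otherwise, let $\mathcal A:=A_0\nabla^k$, and let $\mathcal L:=\mathcal A^*\mathcal A$, which is elliptic. After subtracting its mean if $\sigma>0$, the function $\mathcal Av_\e$ is bounded in $H^\sigma(B)$. We extend it to $G_\e$, bounded in $H^\sigma$ of a torus containing $B$. By Fourier series, $\mathcal L\tilde v_\e=\mathcal A^*G_\e$ has a solution bounded in $H^s$ of the torus. The functions $h=\partial_i(v_\e-\tilde v_\e)$ solve $\mathcal Lh=0$ in $B$, and by (H4)
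$$
\int_B\log^+|h|\le\int_B\big(\log^+|\nabla u_\e|+|\nabla\tilde v_\e|\big)\le C.
$$
By Lemma \ref{lev} they are locally equibounded, and then so are all their derivatives.
\end{proof}

\subsection{Localization and choice of scales}
The following lemma holds for every order $s>0$, with $k=0$ allowed.

\begin{lemma}\label{cut}
Let $\chi\in C_c^\infty(U;[0,1])$, $S:=\{\chi>0\}$, $v\in H^s_{\rm loc}(U)$ and $Z:=\nabla^k(\chi v)-\chi\nabla^kv$. Then
$$
P(\chi v;\R^d)^{1/2}\le P(v;S)^{1/2}+C[Z]_\sigma+C\|\nabla\chi\|_{L^\infty}^\sigma\|\nabla^kv\|_{L^2(S)},
$$
where the last term is omitted if $\sigma=0$. In particular, if $v_j\rightharpoonup0$ in $H^s_{\rm loc}(U)$, then $P(\chi v_j;\R^d)\le P(v_j;S)+o(1)$.
\end{lemma}
\begin{proof}
The case $\sigma=0$ is clear. If $\sigma>0$, set $G:=1_S\nabla^kv$. Then $N(\chi(x)G(x)-\chi(y)G(y))$ is at most
$$
\min\{\chi(x),\chi(y)\}\,N(G(x)-G(y))+C|\chi(x)-\chi(y)|\,(|G(x)|+|G(y)|),
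$$
and $\int|\chi(x)-\chi(y)|^2|x-y|^{-d-2\sigma}dy\le C\|\nabla\chi\|_{L^\infty}^{2\sigma}$. This proves the estimate. The last claim follows from Rellich's theorem, since $Z$ involves only derivatives of $v$ of order less than $k$.
\end{proof}

Given a set $E$ and $\theta\in(0,1)$, we call a cube $Q$ \emph{thin} if $|Q\setminus E|\ge\theta|Q|$.

\begin{lemma}\label{scale}
Let $g\in H^\alpha$ on $\R^d$ or on a cylinder, let $\ell_0>0$ and $n\in\mathbb N$. On a cylinder, assume that the period is at least $2^n\ell_0$. There is $\ell\in\{2^i\ell_0:0\le i<n\}$ such that every union $D$ of non-overlapping thin cubes of side $\ell$ satisfies
$$
\sum_{0\le j<\alpha}\ell^{2j-2\alpha}\int_D|\nabla^jg|^2\le C_\theta\Big(\frac{[g]_\alpha^2}n+\ell^{-2\alpha}\int_{D\setminus E}|g|^2\Big).
$$
\end{lemma}
\begin{proof}
Write $g=g_1+g_2$, where $g_1$ contains the frequencies $|\xi|\le1/\ell$ and $g_2$ the others, and set
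$$
I_\ell:=\ell^{2k-2\alpha}\|\nabla^kg_1\|_{L^2}^2+\sum_{0\le j<\alpha}\ell^{2j-2\alpha}\|\nabla^jg_2\|_{L^2}^2 .
$$
Since $j<\alpha<k$, Plancherel's theorem and geometric summation give $\sum_iI_{2^i\ell_0}\le C[g]_\alpha^2$. We choose $\ell$ with $I_\ell\le C[g]^2_\alpha/n$.

On a thin cube, polynomials of degree less than $k$ satisfy $\|q\|_{L^2(Q)}\le C_\theta\|q\|_{L^2(Q\setminus E)}$. Approximating $g_1$ by such a polynomial through Poincar\'e's inequality, we get
$$
\sum_{j<k}\ell^{2j}\int_Q|\nabla^jg_1|^2\le C_\theta\Big(\ell^{2k}\int_Q|\nabla^kg_1|^2+\int_{Q\setminus E}|g_1|^2\Big).
$$
It remains to use $|g_1|\le|g|+|g_2|$ in the last integral and to sum over the cubes.
\end{proof}

\section{Compactness and $\Gamma$-limit}\label{s4}
\subsection{Compactness and a first lower bound}
For $\lambda>0$ and $w\in H^\alpha(\R)$ let $G_\e^\lambda(w):=\int_\R f_\e(|w|)\,dt+\lambda^{2s}\e^{2s-1}[w]_\alpha^2$.

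\begin{lemma}\label{oned}
Consider functions supported in a fixed bounded interval. For small $\e$ they all satisfy $\|w\|_{L^1}\le C(1+G^\lambda_\e(w))^s$. If $\sup G^\lambda_\e(w_\e)<+\infty$ and $w_\e$ converges weakly$^*$ to a measure, then the limit has the form $g\,dt+\sum_iz_i\delta_{t_i}$, with distinct $t_i$, and
$$
\liminf_{\e\to0}G_\e^\lambda(w_\e)\ge\beta\int g^2dt+\lambda m_s\sum_i|z_i|^{1/s}.
$$
\end{lemma}
\begin{proof}
For $E:=\{|w|>\delta_\e/\e\}$, Lemma \ref{thr} gives $|E|\le2\e G^\lambda_\e(w)$ and $\int_{\R\setminus E}|w|\le C(1+G^\lambda_\e(w))$. The first claim then follows from \eqref{rough}.

Let now $E_\e:=\{|w_\e|>\delta_\e/\e\}$, and pass to a subsequence realizing the lower limit. By Lemma \ref{thr} the functions $w_\e1_{\R\setminus E_\e}$ are equi-integrable. We may assume that they converge weakly in $L^1$ to some $g$, that $w_\e1_{E_\e}$ converges weakly$^*$ to a measure $\vartheta$, and that $|E_\e|/\e+\lambda^{2s}\e^{2s-1}[w_\e]_\alpha^2\to\Lambda$. Using Lemma \ref{thr} and the convexity of $h_M$, and then letting $\eta\to0$, $M\to\infty$ and $\beta'\to\beta$, we obtain $\lim G^\lambda_\e(w_\e)\ge\beta\int g^2+\Lambda$.

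Let $\chi_i\in C_c^\infty(\R;[0,1])$ be finitely many functions with disjoint supports. Set
$$
T_i:=|E_\e\cap\{\chi_i>0\}|/\e,\qquad B_i:=\lambda^{2s}\e^{2s-1}[\chi_iw_\e]_\alpha^2 .
$$
Since $\e^{s-1/2}w_\e\rightharpoonup0$ in $H^\alpha(\R)$, Lemma \ref{cut} with order $\alpha$ gives $\sum_i(T_i+B_i)\le\Lambda+o(1)$. By \eqref{sharp} and \eqref{opt},
$$
\Big|\int_{E_\e}\chi_iw_\e\Big|\le(1+\eta)\Big(\frac{T_i^{2s-1}B_i}{\lambda^{2s}b_s}\Big)^{1/2}+C_\eta\delta_\e T_i\le(1+\eta)\Big(\frac{T_i+B_i}{\lambda m_s}\Big)^s+o(1).
$$
We let $\e\to0$ and $\eta\to0$, and let $\chi_i$ increase to characteristic functions. This shows that $\lambda m_s\sum_i|\vartheta(I_i)|^{1/s}\le\Lambda$ for all disjoint open intervals $I_i$.

Take a fine partition into intervals whose endpoints are not atoms, and concentrate the mass $\vartheta(I_i)$ at the midpoint of $I_i$. The $j$-th largest of the numbers $|\vartheta(I_i)|$ is at most $Cj^{-s}$. So the resulting measure is within $Cn^{1-s}$, in total variation, of a measure with at most $n$ atoms. This property passes to the weak$^*$ limit $\vartheta$ as the mesh tends to $0$. As $s>1$, the measure $\vartheta$ is purely atomic. Shrinking intervals around its atoms gives $\lambda m_s\sum_i|z_i|^{1/s}\le\Lambda$.
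\end{proof}

In the rest of this subsection and in the next one, let $\sup F_\e(u_\e)<+\infty$. Up to subsequences, the measures $\mu_\e:=(f_\e(|\nabla u_\e|)+\e^{2s-1}p(u_\e;\Omega))\,dx$ converge weakly$^*$ in $\Omega$ to a measure $\mu$. The non-local energy can be sliced after localization, by passing to Fourier variables.

\begin{lemma}\label{slice}
Let $\lambda\omega\in K$ with $\lambda>0$ and $|\omega|=1$, let $\chi\in C_c^\infty(\Omega;[0,1])$, and set $w_\e^y(t):=(\chi\partial_\omega u_\e)(y+t\omega)$. Then $\limsup_{\e\to0}\int_{\omega^\perp}G_\e^\lambda(w_\e^y)\,dy\le\mu(\supp\chi)$.
\end{lemma}
\begin{proof}
The potential term is estimated by monotonicity of $f_\e$. Let $v_\e:=\e^{s-1/2}(u_\e-c_\e)$ be as in Proposition \ref{apriori}. The functions $\chi\partial_\omega v_\e$ and $\partial_\omega(\chi v_\e)$ are bounded in $H^\alpha(\R^d)$, and their difference tends to $0$ there. By Plancherel's theorem and \eqref{pl},
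$$
\lambda^{2s}\e^{2s-1}\int_{\omega^\perp}[w_\e^y]_\alpha^2\,dy=(2\pi)^{-d}\int|\lambda\omega\cdot\xi|^{2s}|\widehat{\chi v_\e}|^2d\xi+o(1)\le P(\chi v_\e;\R^d)+o(1).
$$
We conclude by Lemma \ref{cut}.
\end{proof}

\begin{theorem}[compactness]\label{comp}
Up to subsequences and addition of constants, $u_\e$ converges in measure. Every such limit $u$ belongs to $GSBV(\Omega)$, and
\begin{equation}\label{first}
\mu\ge\beta|\nabla u|^2dx+m_sa_*(\nu_u)|u^+-u^-|^{1/s}\,\HH\llcorner S(u).
\end{equation}
\end{theorem}
\begin{proof}
Let $Q\Subset\Omega$ be a coordinate cube, and let $V_i(y)$ be the variation of $u_\e$ on the segment of $Q$ through $y$ in direction $e_i$. Since $\lambda e_i\in K$ for small $\lambda$, Lemmas \ref{oned} and \ref{slice} give $\int V_i(y)^{1/s}dy\le C$. By H\"older's inequality on each segment, and by changing one coordinate at a time, we get respectively
$$
\int_{Q\cap(Q-he_i)}|u_\e(x+he_i)-u_\e(x)|^{1/s}dx\le C|h|^{1/s},\qquad\int_Q\int_Q|u_\e(x)-u_\e(x')|^{1/s}dx\,dx'\le C.
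$$
The second bound yields constants $C_\e$ with $\int_Q|u_\e-C_\e|^{1/s}\le C$. By the first one and the Riesz--Kolmogorov theorem, $\arctan(u_\e-C_\e)$ is precompact in $L^1(Q)$. So a subsequence of $u_\e-C_\e$ converges almost everywhere in $Q$, to a limit which is finite by Fatou's lemma. The constants of overlapping cubes have bounded differences. As $\Omega$ is connected, a diagonal argument gives convergence almost everywhere in $\Omega$.

Assume now that $u_\e\to u$ almost everywhere. Let $U\Subset\Omega$ be open, and take $\chi=1$ on $U$ in Lemma \ref{slice}. We denote sections in direction $\omega$ by $U^y$ and $u^y$. For almost every $y$ we have $u_\e^y\to u^y$ almost everywhere and, by Fatou's lemma, $\liminf G^\lambda_\e(w_\e^y)<+\infty$. Along a subsequence realizing this lower limit, $w_\e^y$ converges weakly$^*$ to a measure, which coincides with $Du^y$ on $U^y$. By Lemma \ref{oned}, $Du^y$ has no Cantor part in $U^y$. Integrating in $y$ and letting $\supp\chi$ shrink to $\overline U$, we obtain
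$$
\int_{\omega^\perp}\Big(\beta\int_{U^y}|(u^y)'|^2dt+\lambda m_s\sum_{S(u^y)\cap U^y}|(u^y)^+-(u^y)^-|^{1/s}\Big)dy\le\mu(\overline U).
$$
The same holds for every truncation of $u$. Since truncations have bounded jumps, the variations of their sections are integrable in $y$, uniformly in $U$. By the slicing theorems \cite[Section 3.11]{AFP} the truncations belong to $SBV(\Omega)$, and by monotone convergence
$$
\beta\int_U|\nabla u\cdot\omega|^2dx+m_s\int_{S(u)\cap U}|\lambda\omega\cdot\nu_u||u^+-u^-|^{1/s}d\HH\le\mu(\overline U).
$$
As $U$ is arbitrary, this is an inequality between measures. Taking the supremum of the densities over a countable dense set of $\lambda\omega\in K$ gives \eqref{first}.
\end{proof}

\subsection{The sharp lower bound}
For a general seminorm the surface term in \eqref{first} need not be optimal, and we must compare blow-up sequences with profiles. There are two obstacles. The sequences converge only in measure, while truncation is not bounded on higher-order Sobolev spaces. Moreover, below the threshold their gradients are small but do not vanish. The next proposition removes the first obstacle at a large scale and the second at a small one. Let $Q_L:=(-L/2,L/2)^d$.

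\begin{proposition}\label{red}
Let $L=L_j\to\infty$, $v=v_j\in H^s(\R^d)$, $E=E_j\subset Q_L$ and $\Lambda<+\infty$ be such that
\begin{itemize}
\item[\rm(a)] $v(L\,\cdot)\to1_{\{x_d>0\}}$ in measure on $Q_1$;
\item[\rm(b)] $|E|+P(v;\R^d)\le(\Lambda+o(1))L^{d-1}$;
\item[\rm(c)] $\int_{Q_L\setminus E}(|\nabla v|+|\nabla v|^2)\,dx=o(L^{d-1})$.
\end{itemize}
Then $\gamma(e_d)\le\Lambda$.
\end{proposition}
\begin{proof}
Fix $\theta\in(0,\frac18)$ and $\eta\in(0,1)$. Constants $C$ do not depend on $\theta,\eta,j$, constants $C_\theta$ do not depend on $\eta,j$, and all estimates are for large $j$. If $c_Q$ is the mean of a function $g$ on a cube $Q$ of side $\ell$, and $Q,Q'$ share a face, then
\begin{equation}\label{poinc}
\int_Q|g-c_Q|^2\le C\ell^2\int_Q|\nabla g|^2,\qquad|c_Q-c_{Q'}|\le C\ell^{1-d}\int_{Q\cup Q'}|\nabla g|.
\end{equation}

\emph{Step 1: removal of large values.} We apply Lemma \ref{scale} to $\nabla v$, with $\ell_0=(2/\eta)^{1/s}$ and $n$ large depending on $\theta$ and $\eta$. Passing to a subsequence, we get a scale $R$ independent of $j$, with $H:=\eta R^s\ge2$. Consider the cubes of a grid of side $R$ that are contained in $Q_L$, and let $D$ be the union of the thin ones. By (b) and (c),
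\begin{equation}\label{good}
\sum_{1\le i<s}R^{2i-2s}\int_D|\nabla^iv|^2\le\eta^2L^{d-1},\qquad R^{1-s}\int_D|\nabla v|\le C\eta L^{d-1}.
\end{equation}
The second bound follows from the first by H\"older's inequality on $D\cap E$ and by (c) on $D\setminus E$.

For $M\in[H,2H]$ call a cube \emph{good} if it is thin and the mean $c_Q$ of $v$ satisfies $|c_Q|\le M$. At most $CR^{-d}L^{d-1}$ cubes are not thin. The number of pairs of adjacent thin cubes with $|c_Q|\le M<|c_{Q'}|$, averaged over $M$, is at most
$$
H^{-1}\sum|c_Q-c_{Q'}|\le CH^{-1}R^{1-d}\int_D|\nabla v|\le CR^{-d}L^{d-1},
$$
where the sum runs over all pairs of adjacent thin cubes. We can thus fix $M$ so that at most $CR^{-d}L^{d-1}$ faces separate a good cube from a cube in $Q_L$ that is not good.

Let $\mathcal G$ be the interior of the union of the closed good cubes. Take $\chi\in C_c^\infty(\mathcal G;[0,1])$ equal to $1$ at the points of $\mathcal G$ with distance at least $\theta R$ from $\partial\mathcal G$, and with $|\nabla^i\chi|\le C_\theta R^{-i}$ for $i\le k+1$. Let $\zeta:=\zeta_0(\cdot/L)$, where $\zeta_0\in C_c^\infty(Q_{1-\theta};[0,1])$ equals $1$ on $Q_{1-2\theta}$. The set
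$$
Y:=\{x\in\mathcal G\cap\supp\zeta:\dist(x,\partial\mathcal G)\le\theta R\}
$$
has measure at most $C\theta L^{d-1}$. By \eqref{poinc} and \eqref{good},
\begin{equation}\label{l2}
\sum_{Q\text{ thin}}\int_Q|v-c_Q|^2\le CH^2L^{d-1},\qquad\int_Yv^2\le CH^2L^{d-1},\qquad\int_{\mathcal G}v^2\le CH^2L^d.
\end{equation}
We now use Lemma \ref{cut} with the cut-off function $\zeta\chi$. For $1\le i\le k+1$ we have $|\nabla^i(\zeta\chi)|\le C_\theta R^{-i}(1_Y+RL^{-1}1_{\mathcal G})$. If $\sigma>0$ we also use $[Z]_\sigma^2\le R^{-2\sigma}\|Z\|^2_{L^2}+R^{2-2\sigma}\|\nabla Z\|_{L^2}^2$. By the Leibniz rule, the squares of the error terms are bounded by
$$
C_\theta\sum_{1\le i<s}R^{2i-2s}\int_D|\nabla^iv|^2+C_\theta R^{-2s}\Big(\int_Yv^2+\frac{R^2}{L^2}\int_{\mathcal G}v^2\Big)\le C_\theta\eta^2L^{d-1}.
$$
Hence
\begin{equation}\label{st1}
P(\zeta\chi v;\R^d)^{1/2}\le P(v;\R^d)^{1/2}+C_\theta\eta L^{\frac{d-1}2}.
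\end{equation}

\emph{Step 2: periodic extension.} Fix a smooth $\psi=\psi(x_d)$ equal to $0$ for $x_d\le-1$ and to $1$ for $x_d\ge1$. On $X:=(-L/2,L/2)^{d-1}\times\R$ set
$$
w:=w_1+w_2,\qquad w_1:=\zeta\chi v,\qquad w_2:=(1-\zeta)\psi,
$$
and extend these functions periodically. If $\sigma=0$, then $P_\#(w_1)=P(\zeta\chi v;\R^d)$. If $\sigma>0$, the interactions between different strips add at most $C(\theta L)^{-2\sigma}\|\nabla^k(\zeta\chi v)\|_{L^2}^2$, which is $o(L^{d-1})$ by \eqref{good} and \eqref{l2}. Also, $P_\#(w_2)\le C\|\nabla w_2\|^2_{H^k(X)}\le C\theta L^{d-1}+C_\theta L^{d-2}$. With \eqref{st1} this gives
\begin{equation}\label{st2}
P_\#(w)^{1/2}\le P(v;\R^d)^{1/2}+(C\theta^{1/2}+C_\theta\eta)L^{\frac{d-1}2}.
\end{equation}

Let $E':=E\cup Y\cup\{x\in X:|x_d|\le1,\ \zeta<1\}$, so that $|E'|\le|E|+C\theta L^{d-1}$. We claim that
\begin{equation}\label{cprime}
\int_{X\setminus E'}(|\nabla w|+|\nabla w|^2)\,dx=o(L^{d-1}).
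\end{equation}
Outside $E'$ we have $\nabla w=\zeta\chi\nabla v+(\chi v-\psi)\nabla\zeta$, so it suffices to prove that $\int_{\supp\zeta}|\chi v-\psi|^2=o(L^d)$. At each point of a thin cube that is not good, either $|v|>\frac32$ or $|v-c_Q|>\frac12$. By (a) and \eqref{l2}, these cubes have total measure $o(L^d)$. Thus $\chi=1$ on $\supp\zeta$ up to a set of measure $o(L^d)$, and $(\chi v-\psi)(L\,\cdot)\to0$ in measure on $\supp\zeta_0$. Since $|\chi v|\le2H+|v-c_Q|$ on good cubes and $\chi v=0$ elsewhere, the claim follows from \eqref{l2}.

\emph{Step 3: flattening.} We apply Lemma \ref{scale} to $\nabla w$ and $E'$ on the cylinder, with $n$ large and $\ell_0\in(2^{-n-1},2^{-n}]$ of the form $2^{-m}L$, $m\in\mathbb N$. We get a scale $\ell\le1$, bounded below independently of $j$, such that cubes of side $\ell$ tile $X$. By \eqref{st2} and \eqref{cprime}, the union $D'$ of the thin ones satisfies, as in \eqref{good},
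\begin{equation}\label{good2}
\ell^{2-2s}\int_{D'}|\nabla w|^2\le\eta^2L^{d-1},\qquad\ell^{1-s}\int_{D'}|\nabla w|\le C\eta L^{d-1}.
\end{equation}
Choose $\tau\in[\eta\ell^s/2,\eta\ell^s]$ with $1/\tau\in\mathbb N$. For $t\in[0,1)$ let $\Phi_t(c):=\tau\lfloor c/\tau+t\rfloor$. Then $\Phi_t$ fixes $0$ and $1$, $|\Phi_t(c)-c|\le\tau$, and $\int_0^1|\Phi_t(c)-\Phi_t(c')|\,dt=|c-c'|$.

Let $c_Q$ now denote the mean of $w$. Define $\bar w:=\Phi_t(c_Q)$ on each thin cube $Q$, and $\bar w:=w$ on the other cubes. Call a face \emph{active} if it belongs to a cube that is not thin, or if it separates two thin cubes with different values of $\bar w$. The number of faces of the second kind, averaged over $t$, is at most $\tau^{-1}\sum|c_Q-c_{Q'}|$. By \eqref{poinc} and \eqref{good2}, we can fix $t$ so that there are at most $C\ell^{-d}L^{d-1}$ active faces. Their closed $\theta\ell$-neighbourhood $Y'$ has measure at most $C\theta L^{d-1}$.

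Let $\rho\ge0$ be a standard mollifier supported in $B_{\theta\ell/2}$, and set $\tilde w:=\rho*\rho*\bar w$. This is a profile with normal $e_d$. Its gradient vanishes on $D'\setminus Y'$, so that
\begin{equation}\label{vol}
|X\cap\{\nabla\tilde w\ne0\}|\le\frac{|E'|}{1-\theta}+|Y'|\le|E|+C\theta L^{d-1}.
\end{equation}
The difference $r:=\bar w-w$ vanishes outside $D'$, and $|r|\le\tau+|w-c_Q|$ on thin cubes. Outside $Y'$ we have $|\nabla(\rho*r)|\le\rho*(1_{D'}|\nabla w|)$, while on $Y'$ we differentiate $\rho$. By \eqref{poinc} and \eqref{good2},
$$
\|\nabla(\rho*r)\|_{L^2(X)}^2\le C_\theta\Big(\int_{D'}|\nabla w|^2+\frac{\tau^2}{\ell^2}|Y'|\Big)\le C_\theta\eta^2\ell^{2\alpha}L^{d-1}.
$$
Hence $P_\#(\rho*\rho*r)\le C[\rho*\nabla(\rho*r)]_\alpha^2\le C_\theta\eta^2L^{d-1}$. By convexity and translation invariance, $P_\#(\rho*\rho*w)\le P_\#(w)$. So \eqref{st2} also holds for $\tilde w$. Together with \eqref{vol} and (b), this gives
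$$
\gamma(e_d)\le\mathcal E(\tilde w)\le\Lambda+C\theta^{1/2}+C_\theta\eta+o(1).
$$
We let $j\to\infty$, then $\eta\to0$, and finally $\theta\to0$.
\end{proof}

\begin{proposition}[lower bound]\label{lb}
If $u_\e\to u$ in measure, then $\liminf_{\e\to0}F_\e(u_\e)\ge F(u)$.
\end{proposition}
\begin{proof}
We use the blow-up method of Fonseca and M\"uller \cite{FM}. We may assume that the lower limit is a finite limit, so that it is at least $\mu(\Omega)$. By \eqref{first}, it suffices to show that the Radon--Nikodym derivative $\Lambda$ of $\mu$ with respect to $\HH\llcorner S(u)$ is at least $\gamma(\nu_u)|u^+-u^-|^{1/s}$.

Let $Q(r)$ be the closed cube of side $r$ centred at $x_0\in S(u)$, with a face normal to $\nu_u(x_0)$. The set $S(u)$ is countably rectifiable, and the traces are finite $\HH$-almost everywhere by \eqref{first}. So, for $\HH$-almost every $x_0$, we have $r^{1-d}\mu(Q(r))\to\Lambda(x_0)<+\infty$, and $u(x_0+r\,\cdot)$ converges locally in measure to the pure jump with values $u^\pm=u^\pm(x_0)$. Fix such a point. Rotating coordinates, and $N$ accordingly, we assume that $\nu_u(x_0)=e_d$ and $z:=u^+-u^->0$.

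Let $\chi_r$ be a cut-off function equal to $1$ on $Q(r)$ and supported in $Q(r+r^2)$. Set
$$
\lambda:=z^{1/s},\qquad L:=\frac r{\e\lambda},\qquad v(x):=\frac1z\big(\chi_r(u_\e-u^-)\big)(x_0+\e\lambda x).
$$
Let $E_\e:=Q(r)\cap\{|\nabla u_\e|>\delta_\e/\e\}$, and let $E\subset Q_L$ be the corresponding rescaled set. By Lemma \ref{thr}, Proposition \ref{apriori} and Lemma \ref{cut}, for fixed $r$ and $\e\to0$,
$$
\frac{|E|+P(v;\R^d)}{L^{d-1}}=\frac{|E_\e|/\e+\e^{2s-1}P(\chi_r(u_\e-u^-);\R^d)}{\lambda r^{d-1}}\le\frac{\mu(Q(r+r^2))}{\lambda r^{d-1}}+o(1).
$$
On $Q_L\setminus E$ we have $|\nabla v|\le\lambda\delta_\e/z\le1$. Using $t\le M/2+h_M(t)/(2M)$ and Lemma \ref{thr} with $M=r^{-1/2}$, we also get
$$
\limsup_{\e\to0}L^{1-d}\int_{Q_L\setminus E}|\nabla v|=\limsup_{\e\to0}\frac{r^{1-d}}z\int_{Q(r)\setminus E_\e}|\nabla u_\e|\le Cr^{1/2}.
$$
A diagonal sequence with $r\to0$ and $\e/r\to0$ therefore satisfies the hypotheses of Proposition \ref{red} with the constant $\Lambda(x_0)/\lambda$. Hence $\Lambda(x_0)\ge\gamma(e_d)z^{1/s}$.
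\end{proof}

\subsection{The upper bound}
Let $F''$ be the $\Gamma$-limsup of $F_\e$ in $L^1(\Omega)$, and let $F(u;\Omega')$ denote the limit functional on an open set $\Omega'$.

\begin{proposition}\label{pa}
Let $u$ be affine on each simplex of a locally finite decomposition of $\R^d$, and let $\Omega'\Supset\Omega$ be bounded and open. Then $F''(u)\le F(u;\Omega')$.
\end{proposition}
\begin{proof}
If $\beta=\infty$ we may assume that $\nabla u=0$ in $\Omega'$. Fix $\eta>0$. We subdivide the interfaces between simplexes into small closed convex polytopes. Let $\Sigma_1,\dots,\Sigma_n$ be those that meet $\overline\Omega$, and let $\Sigma\subset\Omega'$ be their union. Let $\nu_i$ be the normal to $\Sigma_i$, let $x_i\in\Sigma_i$, and let $u_i^\pm$ be the affine functions on its two sides. If the subdivision is fine enough, we can choose $\ell_i>0$ and profiles $v_i$ with normal $\nu_i$ such that $\ell_i^s\ge\max_{\Sigma_i}|u_i^+-u_i^-|$ and
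\begin{equation}\label{choice}
\sum_i\ell_i\,\mathcal E(v_i)\,\HH(\Sigma_i)\le\int_{S(u)\cap\Omega'}\gamma(\nu_u)|u^+-u^-|^{1/s}d\HH+\eta.
\end{equation}
Let $D_i$ be compact polytopes in the relative interior of $\Sigma_i$. Take cut-off functions $\chi_i$ equal to $1$ near $D_i$ and supported in small disjoint neighbourhoods of these sets. With $\rho_\e$ an even mollifier at scale $\e$, define
$$
u_\e:=\Big(1-\sum_i\chi_i\Big)\rho_\e*u+\sum_i\chi_i\Big(u_i^-+(u_i^+-u_i^-)\,v_i\Big(\frac{x-x_i}{\e\ell_i}\Big)\Big).
$$
Then $u_\e\to u$ in $L^1(\Omega)$. There is $C_0\ge1$, independent of $D_i$ and $\chi_i$, such that for small $\e$ the following holds in a fixed neighbourhood of $\overline\Omega$: $u_\e=u$ outside the layer $\{\dist(\cdot,\Sigma)\le C_0\e\}$, and $|\nabla^ju_\e|\le C_0\e^{-j}$ for $j\le k+1$.

The density $p_\e:=\e^{2s}p(u_\e;\Omega)$ is therefore bounded. If $\sigma=0$ it vanishes outside the layer. If $\sigma>0$, then
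\begin{equation}\label{tail}
p_\e(x)\le C\big(1+\dist(x,\Sigma)/\e\big)^{-1-2\sigma}+C\e^2 .
\end{equation}
Indeed, let $t:=\dist(x,\Sigma)/\e\ge2C_0$. The layer lies in $n$ slabs of width $2C_0\e$ and has distance at least $t\e/2$ from $x$, so it contributes at most $Ct^{-1-2\sigma}$. Outside the layer, $\e^k\nabla^ku_\e$ is $O(\e)$, and it is constant on $B_\e(x)$. This part contributes at most $C\e^2$.

Fix a large $R$ and split $\Omega$ into three parts. On $\{\dist(\cdot,\Sigma)>R\e\}$ we use (H1), \eqref{tail} and the bound $|\Omega\cap\{\dist(\cdot,\Sigma)<t\}|\le Ct$. The upper limit of the energy there is at most $\beta\int_\Omega|\nabla u|^2$, plus $CR^{-2\sigma}$ if $\sigma>0$.

Next, let $x=y+t\nu_i\in\Omega$ with $y\in D_i$ and $|t|\le R\e$, and write $x':=(x-x_i)/(\e\ell_i)$. If $\nabla v_i(x')=0$, then $|\nabla u_\e(x)|\le C$, and $\nabla u_\e(x)=0$ if $\beta=\infty$; in both cases $f_\e(|\nabla u_\e(x)|)\le C$. Otherwise, $\e f_\e(|\nabla u_\e(x)|)\le1+o(1)$ by (H2). On a ball $B_{R'\e}(x)$, replacing $u_i^\pm$ by their values at $y$ changes $\e^j\nabla^ju_\e$ by $O(\e)$ for $j=k,k+1$. If $\sigma>0$, the complement of this ball contributes at most $C(R')^{-2\sigma}$ to $p_\e(x)$. Since $R'$ is arbitrary and $|u_i^+(y)-u_i^-(y)|\le\ell_i^s$, we get
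$$
\e f_\e(|\nabla u_\e(x)|)+p_\e(x)\le1_{\{\nabla v_i\ne0\}}(x')+p(v_i;\R^d)(x')+o(1),
$$
uniformly in $x$. By periodicity, the upper limit of the energy on this cylinder is at most $\ell_i\mathcal E(v_i)\HH(D_i)$.

The remaining part of $\Omega$ has measure at most $2R\e\,\HH(\Sigma\setminus\bigcup_iD_i)+o(\e)$, and the energy density there is at most $C/\e$. We let $D_i$ invade $\Sigma_i$, then let $R\to\infty$, and conclude by \eqref{choice} and the arbitrariness of $\eta$.
\end{proof}

We use the following case of \cite[Theorem 1.1 and Corollary 2.1]{CFI}. Let $\Omega'$ be a bounded Lipschitz set, and let $u\in SBV(\Omega')$ satisfy $\nabla u\in L^2$ and $\int_{S(u)}|u^+-u^-|^{1/s}d\HH<+\infty$. Then there are functions $u_j$, each affine on the simplexes of a locally finite decomposition of $\R^d$, such that $u_j\to u$ in $L^1(\Omega')$, $\nabla u_j\to\nabla u$ in $L^2(\Omega')$, and
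$$
\int_{S(u_j)\cap\Omega'}\tilde\gamma(\nu_{u_j})|u_j^+-u_j^-|^{1/s}d\HH\to\int_{S(u)\cap\Omega'}\tilde\gamma(\nu_u)|u^+-u^-|^{1/s}d\HH
$$
for every continuous even $\tilde\gamma\ge0$. If $\nabla u=0$, then $\nabla u_j=0$.

\begin{proposition}[upper bound]\label{ub}
If $F(u)<+\infty$, there are $u_\e\to u$ in measure, and in $L^1(\Omega)$ if $u\in L^1(\Omega)$, such that $\limsup_{\e\to0}F_\e(u_\e)\le F(u)$.
\end{proposition}
\begin{proof}
The $\Gamma$-limsup is lower semicontinuous, and truncation does not increase $F$. So we may assume that $u\in SBV(\Omega)\cap L^\infty(\Omega)$. We divide a neighbourhood of $\partial\Omega$ into finitely many small polyhedra, extend $u$ in each of them by a Lipschitz reflection, and set $u=0$ in the rest of $\R^d\setminus\Omega$. The extension satisfies $F(u;\R^d)<+\infty$ and $\HH(S(u)\cap\partial\Omega)=0$.

Let $\Omega'\Supset\Omega$ be smooth and bounded, and let $\tilde\gamma\ge\gamma$ be continuous and even. By the density theorem and Proposition \ref{pa}, $F''(u)$ is bounded by $F(u;\Omega')$ computed with $\tilde\gamma$ in place of $\gamma$. Since $\gamma$ is upper semicontinuous, we can let $\tilde\gamma$ decrease to $\gamma$. Finally we let $\Omega'$ decrease to $\overline\Omega$.
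\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After Theorem \ref{comp} and Propositions \ref{lb} and \ref{ub}, it remains to show that $\gamma$ is a norm. Let $u$ be the characteristic function of a half-space whose boundary meets $\Omega$. Applying \eqref{first} to a recovery sequence for $u$, we get
\begin{equation}\label{below}
\gamma\ge m_sa_*>0\quad\text{on }S^{d-1}.
\end{equation}
Suppose now that the normal is $\xi=\xi_1+\xi_2$, with $|\xi|=1$ and $\xi_1,\xi_2$ linearly independent. We replace a small $(d-1)$-dimensional cube of the interface by a sawtooth of $n$ prisms whose slanted faces have normals $\xi_i/|\xi_i|$. These faces have total area $|\xi_i|$ times that of the cube, and the ends of the prisms have total area $O(1/n)$. Since the $\Gamma$-limit $F$ is lower semicontinuous, letting $n\to\infty$ gives $\gamma(\xi)\le\gamma(\xi_1)+\gamma(\xi_2)$.
\end{proof}

\section{Computation of the surface tension}\label{s5}
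\begin{proof}[Proof of Theorem \ref{value}]
If $w\in C_c^\infty(0,T)$ and $\int w=1$, the profile $v(x)=\int_0^{x\cdot\nu}w$ satisfies $\mathcal E(v)\le T+a(\nu)^{2s}[w]_\alpha^2$, by the choice of $c_{d,\sigma}$. Proposition \ref{SV} and \eqref{opt} give $\gamma\le m_sa$. Since $\gamma$ is convex, $\gamma\le m_sa^{**}$.

If $N^2$ is quadratic, then $N(\Xi)=|A\Xi|$ for some linear map $A$. So $K$ contains every $e$ such that $|e\cdot\xi|\le a(\xi)$ for all $\xi$, and $a_*\ge a^{**}$. If $N$ is the operator norm, then $a(\xi)=|\xi|$, and the choice $A\Xi=\Xi[e,\dots,e]$ shows that $K$ contains every unit vector $e$. In both cases equality follows from \eqref{below}.

Let now $d=2$ and $s=3$. For $\kappa>0$ set
$$
q(\Xi):=(\Xi_{222}-\Xi_{112})^2+2(\Xi_{122}-\Xi_{111})^2+\kappa^4\Xi_{122}^2,
$$
$$
N(\Xi):=\max\big\{q(\Xi)^{1/2},\ (3/\kappa^4)^{3/2}\,|\Xi-\Xi_{222}\,e_2^{\otimes3}|\big\}.
$$
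This is a norm, $N(e_2^{\otimes3})=1$, and $q(\xi^{\otimes3})=\xi_2^6+\kappa^4\xi_1^2\xi_2^4-3\xi_1^4\xi_2^2+2\xi_1^6$. We have $N(\xi^{\otimes3})\ge|\xi_2|^3$: use the first entry of the maximum if $3\xi_1^2\le\kappa^4\xi_2^2$, and the second otherwise. Hence $a^{**}(e_2)=1$.

Let $\psi\in W^{3,\infty}(\R)$ be the optimal one-dimensional transition from $0$ to $1$. That is, $\psi'$ is a multiple of $(t(T-t))_+^2$ and $T+\int|\psi'''|^2=m_3$. Let $v(x):=\psi(x_2+\delta\cos\kappa x_1)$ and $L:=2\pi/\kappa$. The transition layer of $v$ has measure $LT$ in $X$, and there $\nabla^3v=\psi'''e_2^{\otimes3}+O(\delta)$ as $\delta\to0$. So $N(\nabla^3v)^2=q(\nabla^3v)$, except on the part of the layer where $|\psi'''|\le C\delta$. That part has measure $o(1)$, and both terms are $O(\delta^2)$ on it. Integrating by parts,
\begin{align*}
\frac{P_\#(v)}L&=\frac1L\int_X\big(v_{222}^2+\kappa^4v_{122}^2-3v_{112}^2+2v_{111}^2\big)dx+o(\delta^2)\\
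&=\int|\psi'''|^2dt+\frac{\delta^2\kappa^4}2\int\big(\kappa^2|\psi'''|^2-3|\psi''|^2+2\kappa^2|\psi'|^2\big)dt+o(\delta^2).
\end{align*}
We fix $\kappa$ so small that the last integral is negative. Then $\mathcal E(v)<m_3$ for small $\delta$. A slight mollification of $v$ is a profile with the same property, so $\gamma(e_2)<m_3a^{**}(e_2)$.
\end{proof}

\section{Surface scaling and the role of the hypotheses}\label{s6}
The scaling studied in \cite{BeF,BCG,GP} for $s=2$, and in \cite{BF} for integer $s$, corresponds to $\beta=\infty$.

\begin{theorem}
For every $s>1$ and every elliptic $N$, the functionals
$$
\int_\Omega\frac{\log(1+|\nabla u|^2)}{2\e|\log\e|}\,dx+\e^{2s-1}P(u;\Omega)
$$
have the compactness property of Theorem \ref{main}. Their $\Gamma$-limit, in measure and in $L^1(\Omega)$, equals $\int_{S(u)}\gamma(\nu_u)|u^+-u^-|^{1/s}d\HH$ if $u\in GSBV(\Omega)$ and $\nabla u=0$ almost everywhere, and $+\infty$ otherwise.
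\end{theorem}
\begin{proof}
Conditions (H1) with $\beta=\infty$, (H2) and (H4) are immediate. Again $f_\e(t)/t$ first increases and then decreases. Its minimum on $[1,\delta/\e]$ thus tends to $1/\delta$, which gives (H3).
\end{proof}

\begin{remark}[sharpness of the hypotheses]\rm
(i) The range $s>1$ is optimal. If $s\le1$, fine staircases approximate an affine function of slope $t$ at cost $O(t)$. So a functional of the form $F$ is not lower semicontinuous, and cannot be a $\Gamma$-limit.

(ii) Ellipticity is necessary. If $N(\nu^{\otimes k})=0$, the perturbation vanishes on functions of $x\cdot\nu$. For the Perona--Malik potential, which is sublinear, the $\Gamma$-limit then vanishes on all such functions.

(iii) Condition (H3) is necessary. Suppose that $f_{\e_j}(t_j)\le Ct_j$, with $t_j\to\infty$ and $\e_jt_j\to0$. Let $\psi$ be a smooth transition from $0$ to $1$, with $\psi'$ compactly supported and $|\psi'|\le1$. The functions $z\psi(t_jx_d/z)$ have energy at most $Cz+o(1)$. For small $z>0$ this is less than the value of $F$ on their limit.

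(iv) Condition (H4) cannot be dropped. The potential $f_\e(t)=\min\{t^2,1/\e\}$ of \cite{S} satisfies (H1)--(H3), so Theorem \ref{main} applies to it for every $s>1$ and every norm $N$. Take instead $d\ge2$ and $P(u;\Omega)=\int_\Omega|\Delta u|^2$. By Walsh's theorem \cite{Ga}, a function harmonic near a compact set with connected complement is a uniform limit there of harmonic polynomials. Let $\mathcal K$ be a finite union of disjoint closed cubes with $|\Omega\setminus\mathcal K|\le\e^2$. Applying the theorem to slightly larger cubes, we approximate in $C^1(\mathcal K)$ any function constant on each cube by harmonic polynomials $h$, which eventually satisfy $F_\e(h)\le2\e$. Hence the $\Gamma$-limit in measure is identically $0$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ABG} R. Alicandro, A. Braides, and M. S. Gelli. Free-discontinuity problems generated by singular perturbation. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 128, 1998.
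\bibitem{AG} R. Alicandro and M. S. Gelli. Free discontinuity problems generated by singular perturbation: the $n$-dimensional case. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 130, 2000.
\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{BCG} G. Bellettini, A. Chambolle, and M. Goldman. The $\Gamma$-limit for singularly perturbed functionals of Perona--Malik type in arbitrary dimension. \emph{Math. Models Methods Appl. Sci.}, 24, 2014.
\bibitem{BeF} G. Bellettini and G. Fusco. The $\Gamma$-limit and the related gradient flow for singular perturbation functionals of Perona--Malik type. \emph{Trans. Amer. Math. Soc.}, 360, 2008.
\bibitem{Bo} G. Boole. On the comparison of transcendents, with certain applications to the theory of definite integrals. \emph{Philos. Trans. Roy. Soc. London}, 147, 1857.
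\bibitem{BE} P. Borwein and T. Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.
\bibitem{BDS} G. Bouchitt\'e, C. Dubs, and P. Seppecher. Regular approximation of free-discontinuity problems. \emph{Math. Models Methods Appl. Sci.}, 10, 2000.
\bibitem{B} A. Braides. Non-local singular perturbations of non-convex functionals -- recent results. arXiv:2601.08573, 2026.
\bibitem{BF} A. Braides and I. Fonseca. Asymptotic analysis of higher-order perturbations of the Perona--Malik functional. arXiv:2602.21938, 2026.
\bibitem{BP} A. Braides and M. Picerni. Higher-order nonlocal gradient theory of phase transitions: the higher-dimensional case. arXiv:2612.03845, 2026.
\bibitem{BDT} G. C. Brusca, D. Donati, and C. Trifone. Singular perturbations models in phase transitions for anisotropic higher-order materials. arXiv:2503.13035, 2025.
\bibitem{CFI} S. Conti, M. Focardi, and F. Iurlano. Approximation of $SBV$ functions with possibly infinite jump set. \emph{J. Funct. Anal.}, 288, 2025. arXiv:2309.16557.
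\bibitem{D} Y. Domar. On the existence of a largest subharmonic minorant of a given function. \emph{Ark. Mat.}, 3, 1957.
\bibitem{FM} I. Fonseca and S. M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.}, 23, 1992.
\bibitem{Ga} S. J. Gardiner. \emph{Harmonic Approximation}. Cambridge University Press, 1995.
\bibitem{G} R. K. Getoor. First passage times for symmetric stable processes in space. \emph{Trans. Amer. Math. Soc.}, 101, 1961.
\bibitem{GP} M. Gobbino and N. Picenni. A quantitative variational analysis of the staircasing phenomenon for a second order regularization of the Perona--Malik functional. \emph{Trans. Amer. Math. Soc.}, 376, 2023.
\bibitem{LP} A. Logunov and H. Papazov. An elliptic adaptation of ideas of Carleman and Domar from complex analysis related to Levinson's log log theorem. arXiv:2012.07169, 2020.
\bibitem{Mo} M. Morini. Sequences of singularly perturbed functionals generating free-discontinuity problems. \emph{SIAM J. Math. Anal.}, 35, 2003.
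\bibitem{MN} M. Morini and M. Negri. Mumford--Shah functional as $\Gamma$-limit of discrete Perona--Malik energies. \emph{Math. Models Methods Appl. Sci.}, 13, 2003.
\bibitem{PM} P. Perona and J. Malik. Scale-space and edge detection using anisotropic diffusion. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 12, 1990.
\bibitem{S} M. Solci. Local interpolation techniques for higher-order singular perturbations of non-convex functionals: free-discontinuity problems. arXiv:2402.10656, 2024.
\bibitem{SW} E. M. Stein and G. Weiss. An extension of a theorem of Marcinkiewicz and some of its applications. \emph{J. Math. Mech.}, 8, 1959.
\end{thebibliography}
\end{document}
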